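\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\OF}{\mathcal{O}_{F}}
\newcommand{\OEE}{\mathcal{O}_{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\len}[1]{\lVert #1\rVert}

\begin{document}

\title{A short proof of the arithmetic Springer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the arithmetic Springer theorem for indefinite quadratic lattices over number fields, which was conjectured by Xu and proved by He. The local Springer theorem and the norm principle for relative integral spinor norms are obtained directly, for dyadic and non-dyadic fields together. We use neither Jordan splittings nor BONGs, and we need no representation criterion and no formula for a spinor norm group.
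\end{abstract}
\maketitle

\section{Introduction}

Springer \cite{Spr} proved that a quadratic form without non-trivial zeros over a field acquires none in an extension of odd degree. By Witt cancellation, his result applies to representations as well.

\begin{Thm}[Springer Theorem]
Let $E/F$ be an extension of odd degree of fields of characteristic not $2$, and let $V,W$ be quadratic spaces over $F$. Then $V$ is isotropic as soon as $V\otimes_{F}E$ is, and $W$ embeds in $V$ as soon as $W\otimes_{F}E$ embeds in $V\otimes_{F}E$.
\end{Thm}

Integral analogues over number fields go back to the work of Earnest and Hsia \cite{EH1,EH2} on spinor genera. Xu \cite{Xu} conjectured the following statement and obtained it when $2$ is unramified in $F$. The general case is due to He \cite[Theorem 1.1]{He}.

\begin{thm}[Arithmetic Springer Theorem]\label{thm:AST}
Let $E/F$ be an extension of number fields of odd degree. Let $L$ and $N$ be $\OF$-lattices, where $L$ is indefinite and has rank at least $3$.
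\begin{enumerate}[label=\rm(\roman*)]
\item If $L\otimes_{\OF}\OEE\cong N\otimes_{\OF}\OEE$, then $L\cong N$.
\item If $N\otimes_{\OF}\OEE$ is represented by $L\otimes_{\OF}\OEE$, then $N$ is represented by $L$.
\end{enumerate}
\end{thm}

\begin{re}
The theorem can fail for definite lattices \cite{DKKY} and in rank $2$ \cite[\S 5]{He}. Hu, Liu and Xu \cite{HLX} proved a version for lattices on isotropic spaces over Dedekind domains in which $2$ is invertible.
\end{re}

As in \cite{EH1,Xu}, strong approximation reduces Theorem \ref{thm:AST} to two statements about non-archimedean local fields:
\begin{itemize}
\item[(L1)] representations of lattices descend along extensions of odd degree;
\item[(L2)] relative integral spinor norms satisfy the norm principle in extensions of any degree.
\end{itemize}
The difficulty lies at the dyadic primes. There, the proof in \cite{He} rests on Beli's theory of bases of norm generators (BONGs). It deduces (L1) from the classification and representation theorems \cite{Beli06,Beli10,Beli19} and (L2) from the formulas for integral and relative integral spinor norm groups \cite{Beli01,Beli03} (also see \cite{Beli26}), by following each invariant through the field extension.

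In this paper we prove (L1) and (L2) without deciding which lattices are represented and without computing the spinor norm groups. For (L1) (Theorem \ref{thm:local}), we view the graph of a representation as a totally isotropic module. Two exchanges of a basis vector make it contain a vector defined over the ground field, and we conclude by induction on the rank. For (L2) (Theorem \ref{thm:norm}), we factor an isometry into reflections and plane rotations, and compare each factor with isometries of planes defined over the ground field, for which the norm principle is the transitivity of the field norm. Both arguments depend on one Schwarz inequality (Lemma \ref{lem:schwarz}).

Several ingredients are adapted from earlier work. Ultrametric norms dominating a quadratic form were studied by Goldman and Iwahori \cite{GI}, and Lemma \ref{lem:schwarz} extends the classical argument for anisotropic spaces (cf. \cite[91:1]{OM}). Lemma \ref{lem:wall} is an integral version of Wall's factorization of isometries \cite{Wall} (also see \cite[\S 2]{MP}). That relative spinor norms form a group is due to Hsia, Shao and Xu \cite{HSX}; we include a short proof. The observation that a hyperbolic plane of large scale produces all spinor norms (Lemma \ref{lem:hyperbolic}) also underlies the reduction steps in \cite{HSX,HLX,Beli26}. Section \ref{sec:AST} is the global argument of \cite{EH1,Xu}, written without id\`eles.

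The paper is arranged as follows. Section \ref{sec:lengths} sets up the local tools. We prove (L1) in Section \ref{sec:lifting}, (L2) in Section \ref{sec:norm} and Theorem \ref{thm:AST} in Section \ref{sec:AST}. Our terminology is that of \cite{OM}, with the conventions below.

\medskip
\noindent\textbf{General settings}

The field $F$ is a number field or a non-archimedean local field of characteristic $0$, and $E$ is a finite extension of $F$. A tilde denotes extension of scalars to $E$ or to $\OEE$. Quadratic spaces and lattices are non-degenerate, and a lattice \emph{on} $V$ spans $V$. We write $Q$ for the quadratic form and put
\[
b(x,y)\coloneqq Q(x+y)-Q(x)-Q(y).
\]
A vector $x$ is \emph{isotropic} if $Q(x)=0$, and a module is \emph{totally isotropic} if all its vectors are. We denote by $x\otimes y$ the endomorphism $z\mapsto b(y,z)x$. Thus the reflection in $v$ is $\tau_{v}=1-Q(v)^{-1}v\otimes v$, and its spinor norm is $\theta(\tau_{v})=Q(v)F^{\times2}$. Sets of square classes are regarded as subsets of $F^{\times}$. The group of rotations of $V$ is $O^{+}(V)$, and $O'(V)$ is the kernel of $\theta$ on it.

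\medskip
\noindent\textbf{Local settings}

For local fields $F\subseteq E$, we write $\fp=\pi\OF$ and $\fP=\Pi\OEE$ for the maximal ideals, and $k_{F}$ and $k_{E}$ for the residue fields. The absolute value $|\cdot|$ of $F$ is extended to an algebraic closure. For lattices $N\subseteq M$ on $V$, put
\begin{align*}
X(M/N)&\coloneqq\{\sigma\in O(V)\mid\sigma N\subseteq M\},\\
\theta(M/N)&\coloneqq\theta\big(X(M/N)\cap O^{+}(V)\big).
\end{align*}
The customary condition $N\subseteq\sigma M$ gives the same spinor norms. The map $\theta$ is locally constant on $O(V)$, since $F^{\times2}$ is open and $\theta(\sigma)=\det((1+\sigma)/2)F^{\times2}$ whenever $1+\sigma$ is invertible \cite{Zas}.

\medskip
\noindent\textbf{Global settings}

For a number field $F$, a subscript $\fp$ denotes completion at the prime $\fp$. A space $V$, or a lattice on it, is \emph{indefinite} if $V_{\fp}$ is isotropic for some archimedean $\fp$.

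\section{Spinor norms and isometries in terms of lengths}\label{sec:lengths}

Throughout this section, $V$ is a quadratic space over a local field $F$.

Since the word ``norm'' has enough meanings already, we call an ultrametric norm on $V$ a \emph{length}. This is a real function $\len{\cdot}$, positive away from $0$, with $\len{tx}=|t|\len{x}$ and $\len{x+y}\le\max\{\len{x},\len{y}\}$. A basis $e_{1},\ldots,e_{m}$ is \emph{adapted} to it if
\begin{equation}\label{eq:adapted}
\Big\lVert\sum t_{i}e_{i}\Big\rVert=\max_{i}|t_{i}|\len{e_{i}}
\end{equation}
for all $t_{i}\in F$. Any two lengths on $V$ have a common adapted basis (\cite[\S 1]{GI} or \cite[Chap.~II, \S 1]{Weil}).

We extend a length to $\wt V$ by allowing $t_{i}\in E$ in \eqref{eq:adapted}. Expanding in an adapted basis shows that a bound $\len{Tx}\le\len{x}'$ for a linear map $T$ of $V$ remains valid on $\wt V$. In particular, the extension does not depend on the basis. In the same way, a common bound for a quadratic form on $V$ and its polar form, such as \eqref{eq:schwarz} below, remains valid on $\wt V$.

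\begin{lem}\label{lem:schwarz}
Let $\gamma>0$ and let $\len{\cdot}_{0}$ be a length such that $|b(x,y)|\le\gamma\len{x}_{0}\len{y}_{0}$ for all isotropic $x,y\in V$. For $x\in V$, put
\[
\len{x}\coloneqq\max\{\len{x}_{0},\,(|Q(x)|/\gamma)^{1/2}\}.
\]
\begin{enumerate}[label=\rm(\roman*)]
\item The function $\len{\cdot}$ is a length on $V$. Its extension to $\wt V$ satisfies $\len{x}_{0}\le\len{x}$ and
\begin{equation}\label{eq:schwarz}
|Q(x)|\le\gamma\len{x}^{2},\qquad|b(x,y)|\le\gamma\len{x}\len{y}.
\end{equation}
\item There is a decomposition $V=U\oplus Y$, with $U$ spanned by part of a basis adapted to $\len{\cdot}$, such that
\begin{alignat}{2}
|Q(u)|&=\gamma\len{u}^{2}>\gamma\len{u}_{0}^{2}&\quad&\text{for } 0\ne u\in U,\label{eq:U}\\
\len{y}&\le\len{u+y}_{0}&&\text{for } u\in\wt U,\ y\in\wt Y.\label{eq:Y}
\end{alignat}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $x,y\in V$ and that $\beta=b(x,y)$ satisfies $|\beta|>\gamma\len{x}\len{y}$. Then $|Q(x)Q(y)|<|\beta|^{2}$. By Hensel's lemma, $Q(x+ty)=Q(x)+\beta t+Q(y)t^{2}$ has a root $t\in F$ with $|t|=|Q(x)/\beta|$. We have $|t|\len{y}<\len{x}$ and $|tQ(y)|<|\beta|$. So $x'=x+ty$ is isotropic, $\len{x'}=\len{x'}_{0}\le\len{x}$ and $|b(x',y)|=|\beta|$. Thus we may assume that $x$ is isotropic, and then in the same way that $y$ is isotropic. This contradicts the hypothesis.

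Hence \eqref{eq:schwarz} holds on $V$. It gives $|Q(x+y)|\le\gamma\max\{\len{x},\len{y}\}^{2}$, so $\len{\cdot}$ is a length. The inequalities pass to $\wt V$ as explained above.

(ii) Take a basis adapted to both lengths. Let $U$ be spanned by the $e_{i}$ with $\len{e_{i}}>\len{e_{i}}_{0}$, and $Y$ by the others. Then $\len{u}>\len{u}_{0}$ for $0\ne u\in U$, which gives \eqref{eq:U}. The two lengths agree on $\wt Y$, which gives \eqref{eq:Y}.
\end{proof}

For $x,y\in V$, put
\[
\nu(x,y)\coloneqq1+b(x,y)+Q(x)Q(y),
\]
so that
\begin{equation}\label{eq:nu}
Q(x+Q(x)y)=Q(x)\nu(x,y).
\end{equation}
If $\nu(x,y)\ne0$, define
\begin{equation}\label{eq:rho}
\rho(x,y)\coloneqq1+\frac{(1+b(x,y))\,x\otimes y-y\otimes x-Q(y)\,x\otimes x-Q(x)\,y\otimes y}{\nu(x,y)}.
\end{equation}
When $Q(x)\neq0$, multiplying out shows that $\rho(x,y)=\tau_{x}\tau_{x+Q(x)y}$. So $\rho(x,y)$ is a rotation with spinor norm $\nu(x,y)$. By continuity, this is also true when $Q(x)=0$.

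In the rest of this section, let $N\subseteq M$ be lattices on $V$, and write $X=X(M/N)$. Consider the lengths
\begin{gather*}
A(x)\coloneqq\min\{|t|\mid t\in F,\ x\in tM\},\qquad B(x)\coloneqq\max\{|b(x,z)|\mid z\in N\},\\
[x]_{\gamma}\coloneqq\max\{A(x),B(x)/\gamma\}\qquad(\gamma>0).
\end{gather*}
A basis adapted to $A$ and $B$ can be rescaled to a basis of $M$, and also to the dual of a basis of $N$. Hence the extensions of these three lengths to $\wt V$ are the lengths attached to $\wt N\subseteq\wt M$. For $t\in F$ and $x,y\in V$, note that
\begin{equation}\label{eq:into}
|t|A(x)B(y)\le1\quad\Longrightarrow\quad(t\,x\otimes y)N\subseteq M.
\end{equation}

\begin{defn}\label{defn:elementary}
Let $c\in F^{\times}$ and $\gamma=|c|$. An isometry is called \emph{elementary of level $\gamma$} if it has one of the following forms, where $[v]_{\gamma}\le1$ and $[v']_{\gamma}\le1$:
\begin{enumerate}[label=\rm(\alph*)]
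\item $\tau_{v}$, with $Q(v)=c$;
\item $\rho(v,c^{-1}v')$, with $|Q(v)|,|Q(v')|,|b(v,v')|<\gamma$.
\end{enumerate}
Its spinor norm is represented by $c$ in case (a), and by the unit $\nu(v,c^{-1}v')$ in case (b).
\end{defn}

\begin{lem}\label{lem:wall}
Every $\sigma\in X$ is a product of elementary isometries.
\end{lem}

\begin{proof}
We use induction on the rank of $\delta=1-\sigma$, and may assume $\delta\ne0$. Put $w(z,z')=b(z,\delta z')$. Since $\sigma$ is an isometry,
\[
w(z,z)=Q(\delta z),\qquad w(z,z')+w(z',z)=b(\delta z,\delta z').
\]
Let $\gamma>0$ be the maximum of $|w|$ on $N\times N$. As $\delta N\subseteq M$, we have $[\delta z]_{\gamma}\le1$ for all $z\in N$.

If $|w(z_{1},z_{1})|=\gamma$ for some $z_{1}\in N$, put $c=w(z_{1},z_{1})$, $N_{1}=\OF z_{1}$ and $\sigma_{1}=\tau_{\delta z_{1}}$. Then $\sigma_{1}$ is elementary and $\sigma_{1}z_{1}=z_{1}-\delta z_{1}$.

Otherwise $|Q|<\gamma$ on $\delta N$, and so $|b|<\gamma$ there. Choose $z_{1},z_{2}\in N$ such that $c=-w(z_{1},z_{2})$ has absolute value $\gamma$. Put $N_{1}=\OF z_{1}+\OF z_{2}$ and $\sigma_{1}=\rho(x,y)$, where $x=\delta z_{1}$ and $y=c^{-1}\delta z_{2}$. Then $\sigma_{1}$ is elementary, and
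\begin{alignat*}{2}
b(x,z_{1})&=Q(x),&\qquad b(y,z_{1})&=-1,\\
b(x,z_{2})&=c(1+b(x,y)),& b(y,z_{2})&=cQ(y).
\end{alignat*}
Substituting in \eqref{eq:rho} gives $\sigma_{1}z_{i}=z_{i}-\delta z_{i}$ for $i=1,2$.

In both cases, $\sigma_{1}$ agrees with $\sigma$ on $N_{1}$ and fixes every vector orthogonal to $\delta N_{1}$. Also, the matrix $(c^{-1}w(z_{i},z_{j}))$ is invertible over $\OF$. Hence
\[
N=N_{1}\oplus N_{2},\qquad\text{where } N_{2}=\{z\in N\mid w(N_{1},z)=0\}.
\]
For $z\in N_{2}$, we have $b(\sigma z,\delta z_{i})=-w(z_{i},z)=0$, so $\sigma_{1}$ fixes $\sigma z$. Thus $\sigma_{1}^{-1}\sigma$ is the identity on $N_{1}$ and equals $\sigma$ on $N_{2}$. It therefore lies in $X$. Since $\ker\delta\subseteq FN_{2}$, it fixes $FN_{1}\oplus\ker\delta$ pointwise, and the induction hypothesis applies to it.
\end{proof}

\begin{lem}\label{lem:hyperbolic}
Let $\gamma>0$, and let $x,y\in V$ be non-zero isotropic vectors with $|b(x,y)|\ge\gamma[x]_{\gamma}[y]_{\gamma}$. If $\theta(X)\ne F^{\times}$, then equality holds, $\gamma\in|F^{\times}|$, and $\theta(X)$ contains all elements of $F$ of absolute value $\gamma$.
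\end{lem}

\begin{proof}
Rescale $x$ and $y$ so that $A(x)=A(y)=1$, and put $\beta=b(x,y)$. Then
\[
|\beta|\ge\gamma[x]_{\gamma}[y]_{\gamma}=\max\{\gamma,\ B(x),\ B(y),\ B(x)B(y)/\gamma\}.
\]
For $t\in\OF^{\times}$, the vector $x+ty$ satisfies $Q(x+ty)=t\beta$, $A(x+ty)\le1$ and $B(x+ty)\le|t\beta|$. So $\tau_{x+ty}\in X$ by \eqref{eq:into}, and $\beta\OF^{\times}\subseteq\theta(X)$.

It remains to show that $|\beta|=\gamma$. If $|\beta|>\gamma$, then $B(x)B(y)<|\beta|^{2}$, so by symmetry we may assume $B(x)\le|\pi\beta|$. The preceding argument then applies to $t\in\pi\OF^{\times}$ as well, and gives $\theta(X)=F^{\times}$.
\end{proof}

\begin{prop}[cf. \cite{HSX}]\label{prop:group}
The set $\theta(X)$ is a subgroup of $F^{\times}$.
\end{prop}

\begin{proof}
We may assume $\theta(X)\ne F^{\times}$. By Lemma \ref{lem:hyperbolic}, we can apply Lemma \ref{lem:schwarz} to $\len{\cdot}_{0}=[\,\cdot\,]_{\gamma}$ for every $\gamma$. The unit ball of the resulting length is
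\[
M_{\gamma}=\{x\in M\mid B(x)\le\gamma,\ |Q(x)|\le\gamma\}.
\]
So $M_{\gamma}$ is an $\OF$-module, and $|b|\le\gamma$ on $M_{\gamma}\times(N+M_{\gamma})$. If $\sigma$ is elementary of level $\gamma=|c|$, then $\sigma-1$ is an $\OF$-linear combination of maps $c^{-1}x\otimes y$ with $x,y\in M_{\gamma}$. Hence $\sigma$ maps $z+M_{\gamma}$ into itself for each $z\in N$.

The modules $M_{\gamma}\subseteq M$ increase with $\gamma$. So a product of elementary isometries lies in $X$ if its factors are applied in order of increasing level. Reordering does not change the spinor norm. By Lemma \ref{lem:wall}, $\theta(X)$ is therefore closed under multiplication. As it is a non-empty union of square classes, it is a group.
\end{proof}

\section{Representations under liftings over local fields}\label{sec:lifting}

In this section, $E/F$ is an extension of local fields of odd degree. Its ramification index and its residue degree are then both odd. We prove the following theorem.

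\begin{thm}\label{thm:local}
Let $M$ and $N$ be $\OF$-lattices. If $\wt M$ represents $\wt N$, then $M$ represents $N$.
\end{thm}

Let $P$ be a lattice on an isotropic space $V$. Choose isotropic vectors $f,f'\in P$ with $|b(f,f')|$ maximal, and scale $Q$ so that $b(f,f')=1$. Then Lemma \ref{lem:schwarz} applies with $\gamma=1$ and $\len{x}_{0}=\min\{|t|\mid x\in tP\}$. Put
\[
D\coloneqq\{x\in\wt V\mid\len{x}\le1\}\subseteq\wt P,\qquad
D^{\circ}\coloneqq\{x\in\wt V\mid\len{x}<1\}\subseteq\fP\wt P.
\]
By \eqref{eq:schwarz}, we have $Q(D)\subseteq\OEE$, $b(D,D)\subseteq\OEE$ and $b(D,D^{\circ})\subseteq\fP$.

\begin{lem}\label{lem:odd}
With the above notation:
\begin{enumerate}[label=\rm(\roman*)]
\item the $\OEE$-module $D$ is generated by $D\cap V$ and $D^{\circ}$;
\item every isotropic vector of $\wt P$ lies in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale the adapted basis in Lemma \ref{lem:schwarz}(ii) so that each $\len{e_{i}}$ is $1$ or $|\pi|^{1/2}$. Since the ramification index is odd, $|\pi|^{1/2}\notin|E^{\times}|$. So $\len{te_{i}}=1$ with $t\in E$ forces $\len{e_{i}}=|t|=1$. This proves (i).

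For (ii), write $U=U_{0}\oplus U_{1}$, where $U_{j}$ is spanned by the basis vectors of $U$ of length $|\pi|^{j/2}$. In these coordinates, the form $\pi^{-j}Q$ on $U_{j}$ has integral coefficients by \eqref{eq:schwarz}, and its reduction is anisotropic over $k_{F}$ by \eqref{eq:U}. The reduction stays anisotropic over $k_{E}$: it has at most two variables because $k_{F}$ is finite, and an irreducible quadratic polynomial has no root in an extension of odd degree. Hence $|Q(u_{j})|=\len{u_{j}}^{2}$ for $u_{j}\in\wt U_{j}$. Non-zero vectors $u_{0}\in\wt U_{0}$ and $u_{1}\in\wt U_{1}$ have different lengths, again because $|\pi|^{1/2}\notin|E^{\times}|$. So \eqref{eq:schwarz} gives $|Q(u)|=\len{u}^{2}$ for all $u\in\wt U$.

Now let $u+y\in\wt P$ be isotropic, with $u\in\wt U$ and $y\in\wt Y$. By \eqref{eq:Y}, $\len{y}\le1$. If $\len{u}>1$, then $|Q(u+y)|=\len{u}^{2}\ne0$ by \eqref{eq:schwarz}, which is absurd. Thus $u+y\in D$.
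\end{proof}

\begin{prop}\label{prop:isotropic}
Let $P$ be an $\OF$-lattice and $\lambda\colon P\to k_{F}^{n}$ an $\OF$-linear map, extended to $\lambda\colon\wt P\to k_{E}^{n}$. If $\lambda$ maps some totally isotropic submodule of $\wt P$ onto $k_{E}^{n}$, then it maps some totally isotropic submodule of $P$ onto $k_{F}^{n}$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$. Call $\Gamma\subseteq\wt P$ a \emph{solution} if it is a totally isotropic submodule of rank $n$ with $\lambda(\Gamma)=k_{E}^{n}$. Then $\lambda$ induces an isomorphism $\Gamma/\fP\Gamma\cong k_{E}^{n}$, so $\Gamma$ is a direct summand of $\wt P$. Lifting a basis of $k_{E}^{n}$ to the given submodule, we get a solution $\Gamma$. By Springer Theorem, $V=FP$ is isotropic, so we may use the notation of Lemma \ref{lem:odd}. In particular, $\Gamma\subseteq D$ and $f,f'\in D$.

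\emph{We claim that there is a solution $\Gamma'$ with $E\Gamma'\cap V\ne0$.} Interchanging $f$ and $f'$ if necessary, assume that $b(\Gamma,f')\subseteq b(\Gamma,f)$. Write $\Gamma=\OEE z\oplus\Gamma_{0}$ with $b(\Gamma_{0},f)=0$. The module
\[
\Gamma_{1}=\Gamma_{0}+\OEE f\subseteq D
\]
is totally isotropic. If $\lambda(f)\notin\lambda(\Gamma_{0})$, we can take $\Gamma'=\Gamma_{1}$.

Otherwise, choose $x\in\Gamma_{0}$ such that $g=f-x$ satisfies $\lambda(g)=0$. We have
\[
b(g,z)=b(f,z),\qquad b(g,f')=1-b(x,f').
\]
If the first of these is not a unit, then $b(\Gamma,f')\subseteq b(\Gamma,f)\subseteq\fP$, so the second is a unit. Hence the two $\OEE$-linear maps
\[
D\to k_{E},\quad v\mapsto b(g,v)\bmod\fP,\qquad\text{and}\qquad D\to k_{E}^{n}/\lambda(\Gamma_{0}),\quad v\mapsto\lambda(v),
\]
are non-zero, the latter because it does not vanish at $z$. Both vanish on $D^{\circ}$, so by Lemma \ref{lem:odd}(i) neither vanishes on $D\cap V$. A group is not the union of two proper subgroups. Thus there is $v\in D\cap V$ with
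\[
b(g,v)\in\OEE^{\times}\qquad\text{and}\qquad\lambda(v)\notin\lambda(\Gamma_{0}).
\]
Then $\Gamma_{1}=\OEE g\oplus\Gamma_{2}$, where $\Gamma_{2}=\Gamma_{1}\cap v^{\perp}$. Put
\[
v'=v-\frac{Q(v)}{b(g,v)}\,g,\qquad\Gamma'=\Gamma_{2}+\OEE v'.
\]
The vector $v'\in D$ is isotropic and orthogonal to $\Gamma_{2}$. Since $\lambda(g)=0$, we have $\lambda(\Gamma_{2})=\lambda(\Gamma_{1})=\lambda(\Gamma_{0})$ and $\lambda(v')=\lambda(v)$. As $\Gamma'$ has rank at most $n$, it is a solution. If $b(f,v)=0$, it contains $f$. If not, the non-zero vector $v-Q(v)b(f,v)^{-1}f$ of $V$ differs from $v'$ by an element of $E\Gamma_{1}\cap v^{\perp}=E\Gamma_{2}$, and so lies in $E\Gamma'$. This proves the claim.

Being a direct summand of $\wt P$, the module $\Gamma'$ contains a primitive vector $x_{0}$ of $P$, and $\lambda(x_{0})\ne0$. Consider the lattice $P'=(P\cap x_{0}^{\perp})/\OF x_{0}$ on the non-degenerate space $x_{0}^{\perp}/Fx_{0}$, with the induced map $P'\to k_{F}^{n}/k_{F}\lambda(x_{0})$. The image of $\Gamma'$ in $\wt{P'}$ shows that the induction hypothesis applies. The inverse image in $P\cap x_{0}^{\perp}$ of the resulting submodule of $P'$ has the required properties.
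\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Give $P=M\oplus N$ the form $(x,y)\mapsto Q(x)-Q(y)$, and let $\lambda\colon P\to N/\fp N$ be the projection. The graph of a representation $\wt N\to\wt M$ is totally isotropic and maps onto $\wt N/\fP\wt N$. By Proposition \ref{prop:isotropic} and Nakayama's lemma, some totally isotropic submodule of $P$ projects onto $N$. Since $N$ is free, this projection has a section $y\mapsto(\phi y,y)$. Then $\phi\colon N\to M$ is linear and $Q(\phi y)=Q(y)$.
\end{proof}

\section{Norm principle for relative spinor norms}\label{sec:norm}

In this section, $E/F$ is an extension of local fields of arbitrary finite degree.

\begin{thm}\label{thm:norm}
Let $N\subseteq M$ be $\OF$-lattices on the same space $V$. Then $\theta(M/N)$ is a group, and it contains $N_{E/F}(\theta(\wt M/\wt N))$.
\end{thm}

The lattices enter only at the end of the proof. Until then, let $\gamma$, $\len{\cdot}_{0}$, $\len{\cdot}$ and $V=U\oplus Y$ be as in Lemma \ref{lem:schwarz}, and let $G\supseteq F^{\times2}$ be a subgroup of $F^{\times}$ such that, for $x,y\in V$,
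\begin{itemize}
\item[(G1)] $Q(x)\in G$ whenever $|Q(x)|>\gamma\len{x}_{0}^{2}$;
\item[(G2)] $\nu(x,y)\in G$ whenever $\gamma\len{x}\len{y}<1$.
\end{itemize}

\begin{lem}\label{lem:small}
If $x,y\in\wt V$ and $\gamma\len{x}\len{y}<1$, then $N_{E/F}(\nu(x,y))\in G$.
\end{lem}

\begin{proof}
Let $e_{1},\ldots,e_{m}$ be a basis of $V$ adapted to $\len{\cdot}$.

First suppose that $(x,y)=(te_{i},e_{j})$ with $t\in E$. Put $r=\gamma\len{e_{i}}\len{e_{j}}$, $\beta=b(e_{i},e_{j})$ and $\kappa=Q(e_{i})Q(e_{j})$. Then $|t|r<1$, $|\beta|\le r$ and $|\kappa|\le r^{2}$. Let $F\oplus F\xi$ be the quadratic algebra with $\xi^{2}=\beta\xi-\kappa$, and extend its scalars to an algebraic closure of $F$. The element $1+t\xi$ has norm $1+\beta t+\kappa t^{2}=\nu(te_{i},e_{j})$. The identity
\[
(1+t_{1}\xi)(1+t_{2}\xi)=(1-\kappa t_{1}t_{2})+(t_{1}+t_{2}+\beta t_{1}t_{2})\xi
\]
shows that the elements $a(1+t'\xi)$ with $a\ne0$ and $|t'|r<1$ are closed under multiplication. So the product of the $1+\iota(t)\xi$, over all $F$-embeddings $\iota$ of $E$, has this form, and $a,t'\in F$ by Galois invariance. Taking norms and using (G2), we get
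\[
N_{E/F}(\nu(te_{i},e_{j}))=a^{2}\nu(t'e_{i},e_{j})\in G.
\]

For the general case, write endomorphisms of $\wt V$ as $T=\sum T_{ij}\,e_{i}\otimes e_{j}$, and put $\len{T}=\gamma\max|T_{ij}|\len{e_{i}}\len{e_{j}}$. Then $\len{x\otimes y}=\gamma\len{x}\len{y}$, and $\len{TT'}\le\len{T}\len{T'}$ by \eqref{eq:schwarz}. If $\gamma\len{x}\len{y}\le\varepsilon<1$, then \eqref{eq:schwarz} and \eqref{eq:rho} give
\begin{equation}\label{eq:first-order}
\len{\rho(x,y)-1-(x\otimes y-y\otimes x)}\le\varepsilon^{2}.
\end{equation}
So it suffices to prove $N_{E/F}(\theta(\sigma))\subseteq G$ for each $\sigma=1+T\in O(\wt V)$ with $\varepsilon=\len{T}<1$.

Put $x_{j}=\sum_{i}T_{ij}e_{i}$, so that $T=\sum x_{j}\otimes e_{j}$ and $\gamma\len{x_{j}}\len{e_{j}}\le\varepsilon$. We have $b(z,Tz)=-Q(Tz)$ for all $z$. Comparing coefficients in the coordinates $b(e_{j},z)$ yields
\[
T_{jj}=-Q(x_{j}),\qquad T_{ij}+T_{ji}=-b(x_{i},x_{j}).
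\]
By \eqref{eq:schwarz}, it follows that
\[
\Big\lVert T-\sum_{i<j}T_{ij}(e_{i}\otimes e_{j}-e_{j}\otimes e_{i})\Big\rVert\le\varepsilon^{2}.
\]
Hence, by \eqref{eq:first-order}, the isometry $\sigma'=\sigma\prod_{i<j}\rho(-T_{ij}e_{i},e_{j})$ satisfies $\len{\sigma'-1}\le\varepsilon^{2}$. By the first case, it suffices to treat $\sigma'$ in place of $\sigma$. After finitely many such steps, we reach a neighbourhood of $1$ on which $\theta$ is trivial.
\end{proof}

For the next two lemmas, let $c\in E^{\times}$ and $v,v'\in\wt V$ satisfy $|c|=\gamma$, $\len{v}_{0}<1$ and $\len{v'}_{0}<1$. In parallel with Definition \ref{defn:elementary}, suppose that one of the following holds, and define $s\in E^{\times}$ accordingly:
\begin{enumerate}[label=\rm(\alph*)]
\item $Q(v)=c$, and $s=c$;
\item $|Q(v)|,|Q(v')|,|b(v,v')|<\gamma$, and $s=\nu(v,c^{-1}v')$.
\end{enumerate}

\begin{lem}\label{lem:line}
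If $\dim U\le1$, then $N_{E/F}(s)\in G$.
\end{lem}

\begin{proof}
Write $v=u+y$ with $u\in\wt U$ and $y\in\wt Y$. By \eqref{eq:Y}, $\len{y}<1$. As $u$ is a scalar multiple of a vector of $U$, we have $|Q(u)|=\gamma\len{u}^{2}$. So, by \eqref{eq:schwarz}, $|Q(v)|=\gamma\len{u}^{2}$ if $\len{u}\ge1$, and $|Q(v)|<\gamma$ if $\len{u}<1$.

In case (b), this gives $\len{v}<1$, and likewise $\len{v'}<1$. Thus Lemma \ref{lem:small} applies to $(v,c^{-1}v')$.

In case (a), it gives $\len{u}=1$ and $|Q(u)|=\gamma$. By \eqref{eq:nu},
\[
s=Q(u)\,\nu(u,Q(u)^{-1}y).
\]
The first factor lies in $GE^{\times2}$ by \eqref{eq:U} and (G1), so its norm lies in $G$. Lemma \ref{lem:small} applies to the second factor.
\end{proof}

\begin{lem}\label{lem:plane}
If $\dim U\ge2$, then $N_{E/F}(s)\in G$.
\end{lem}

\begin{proof}
We may assume $G\ne F^{\times}$. By \eqref{eq:U} and (G1), $U$ is anisotropic and its non-zero values lie in $G$. Recall from \cite[\S 63]{OM} that $F$ has at least four square classes and that a ternary space represents all but at most one of them. So $\dim U=2$. The non-zero values of $U$ then form a coset of $N_{K/F}(K^{\times})$ for a quadratic extension $K/F$, and this norm group has index $2$ in $F^{\times}$. Hence $G=N_{K/F}(K^{\times})$, and we may identify $(U,Q)$ with $(K,N_{K/F})$.

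Let $p\colon V\to U$ be the orthogonal projection. Let $h\ge1$ be minimal with $1+\fp^{h}\subseteq G$, and put $\eta=|\pi|^{h-1}$. We show that replacing $v,v'$ by $pv,pv'$ changes $s$ by a relative error less than $\eta$.

\emph{Step 1. For $z,z'\in U^{\perp}$, we have}
\begin{equation}\label{eq:perp}
|Q(z)|\le\eta\gamma\len{z}^{2},\qquad|b(z,z')|\le\eta\gamma\len{z}\len{z'}.
\end{equation}
For $h=1$, this is \eqref{eq:schwarz}. Let $h>1$, and choose $t_{0}\in F$ with $|t_{0}|=\eta$ and $1+t_{0}\notin G$. Then
\begin{equation}\label{eq:outside}
1+t\notin G\qquad\text{for all } t\in t_{0}(1+\fp).
\end{equation}
Since $G$ has index $2$ and does not contain $1+\fp$, both cosets of $G$ meet $t_{0}(1+\fp)$.

Suppose that $|Q(z)|>\eta\gamma\len{z}^{2}$. We can then choose $u\in U$ such that $t=Q(z)/Q(u)$ lies in $t_{0}(1+\fp)$. Now $|Q(u+z)|=|Q(u)|=|Q(z)|/\eta$ exceeds both $\gamma\len{u}_{0}^{2}$ and $\gamma\len{z}_{0}^{2}$. By (G1), $Q(u+z)=Q(u)(1+t)\in G$, contrary to \eqref{eq:outside}.

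Suppose that $|b(z,z')|>\eta\gamma\len{z}\len{z'}$. Rescale $z$ so that $b(z,z')=t_{0}$. Then $\gamma\len{z}\len{z'}<1$, so $\nu(z,z')=1+t_{0}+Q(z)Q(z')\in G$ by (G2). But $|Q(z)Q(z')|<\eta^{2}$ by the first inequality, and this contradicts \eqref{eq:outside} again.

\emph{Step 2. For $x\in V$, we have $\len{x-px}\le\len{x}_{0}$.}
By \eqref{eq:Y}, it suffices to show that $\len{py}\le\len{y}$ for $y\in Y$. Suppose that $u=py$ has $\len{u}>\len{y}$. Then $z=y-u\in U^{\perp}$ satisfies $\len{z}=\len{u}$ and $|Q(z)|=|Q(y)-Q(u)|=\gamma\len{z}^{2}$. So $h=1$ by \eqref{eq:perp}. On the other hand, for $0\ne u'\in U=K$,
\[
|\mathrm{Tr}_{K/F}(u\overline{u'})|=|b(u,u')|=|b(y,u')|<\gamma\len{u}\len{u'}=|N_{K/F}(u\overline{u'})|^{1/2}.
\]
Thus every unit of $K$ has trace in $\fp$. This forces $F$ to be dyadic and $K/F$ to be ramified. The former gives $\OF^{\times}=(1+\fp)\OF^{\times2}\subseteq G$, as $h=1$. The latter puts a uniformizer in $G$. So $G=F^{\times}$, a contradiction.

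\emph{Step 3.} By Steps 1 and 2, for $x,x'\in V$,
\begin{align*}
|Q(x)-Q(px)|&=|Q(x-px)|\le\eta\gamma\len{x}_{0}^{2},\\
|b(x,x')-b(px,px')|&=|b(x-px,x'-px')|\le\eta\gamma\len{x}_{0}\len{x'}_{0}.
\end{align*}
These bounds remain valid on $\wt V$. Put $s_{1}=Q(pv)$ in case (a) and $s_{1}=\nu(pv,c^{-1}pv')$ in case (b). Since $\len{v}_{0},\len{v'}_{0}<1$, in both cases we get $s_{1}=s(1+t)$ with $t\in E$ and $|t|<\eta$. Then $|N_{E/F}(1+t)-1|<\eta$, so $N_{E/F}(1+t)\in1+\fp^{h}\subseteq G$.

Finally, $s_{1}$ is a norm from $\wt U=K\otimes_{F}E$ to $E$, because $Q(u)$ is the norm of $u$ and $\nu(u,u')$ is the norm of $1+u\overline{u'}$. By transitivity of norms, $N_{E/F}(s_{1})\in N_{K/F}(K^{\times})=G$. Hence $N_{E/F}(s)\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Scaling $Q$ does not change the spinor norms of rotations. So we may assume that $Q(M)\subseteq\OF$ and $Q(x_{0})=1$ for some $x_{0}\in M$. The reflection $\tau_{x_{0}}$ preserves $M$ and has trivial spinor norm. Hence $\theta(M/N)$ equals $G\coloneqq\theta(X(M/N))$, which is a group by Proposition \ref{prop:group}.

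By Lemma \ref{lem:wall} over $E$, it suffices to consider an elementary isometry for $\wt N\subseteq\wt M$. Let $\gamma=|c|\in|E^{\times}|$ be its level, let $v,v'$ be as in Definition \ref{defn:elementary} (with $v'=0$ in case (a)), and let $s=c$ or $s=\nu(v,c^{-1}v')$ be its spinor norm. We must show that $N_{E/F}(s)\in G$, and we may assume $G\ne F^{\times}$.

Suppose that $|b(x,y)|\ge\gamma[x]_{\gamma}[y]_{\gamma}$ for some non-zero isotropic $x,y\in V$. By Lemma \ref{lem:hyperbolic}, the group $G$ contains every element of $F$ whose absolute value is a power of $\gamma$. Since $|N_{E/F}(s)|$ is $\gamma^{[E:F]}$ or $1$, we are done.

Otherwise $|b(x,y)|\le|\Pi|\gamma[x]_{\gamma}[y]_{\gamma}$ for all isotropic $x,y\in V$, because all the quantities involved lie in $|E|$. So Lemma \ref{lem:schwarz} applies to
\[
\len{\cdot}_{0}=|\Pi|^{1/2}[\,\cdot\,]_{\gamma},
\]
and we have $\len{v}_{0},\len{v'}_{0}<1$. In view of Lemmas \ref{lem:line} and \ref{lem:plane}, it remains to check (G1) and (G2).

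Let $t\in F$ and $x',y'\in V$ satisfy $|t|\gamma\len{x'}_{0}\len{y'}_{0}<1$. Then
\[
|t|A(x')B(y')\le|t|\gamma[x']_{\gamma}[y']_{\gamma}<|\Pi|^{-1}\le|\pi|^{-1}.
\]
The left side lies in $|F|$, so it is at most $1$. By \eqref{eq:into}, $t\,x'\otimes y'$ maps $N$ into $M$. Under the hypothesis of (G1), $\tau_{x}-1$ is a map of this kind. Under the hypothesis of (G2), $\nu(x,y)$ is a unit and $\rho(x,y)-1$ is a sum of four such maps, by \eqref{eq:schwarz} and \eqref{eq:rho}. So $\tau_{x}$, respectively $\rho(x,y)$, lies in $X(M/N)$, and its spinor norm lies in $G$.
\end{proof}

\begin{re}
Taking $N=M$ gives the norm principle for $\theta(O^{+}(M))$. The norm principle for a sublattice $N$ of smaller rank also follows. Indeed, if $\sigma\wt N\subseteq\wt M$, then $\sigma(\wt N\perp\wt{N'})\subseteq\wt M$ for every sufficiently small lattice $N'\subseteq M$ on $(FN)^{\perp}$. Thus we recover \cite[Theorems 4.1 and 4.2]{He}.
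\end{re}

\section{Arithmetic Springer theorem}\label{sec:AST}

Now let $F$ be a number field, and let $L$ be a lattice on an indefinite space $V$ over $F$ with $\dim V\ge3$. We use two classical results.
\begin{itemize}
\item[(O1)] \cite[101:8]{OM} An element of $F^{\times}$ lies in $\theta(O^{+}(V))$ if it is positive at every real prime at which $V$ is definite.
\item[(O2)] \cite[104:4]{OM} Let $S$ be a finite set of finite primes, and let an element of $O'(V_{\fp})$ be given for each $\fp\in S$. Then some $\phi\in O'(V)$ approximates these elements as closely as we wish and satisfies $\phi L_{\fp}=L_{\fp}$ for all finite $\fp\notin S$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:AST}]
We first prove (ii). By Springer Theorem, we may assume that $N\subseteq V=FL$. By Witt's extension theorem, there is $\sigma\in O(\wt V)$ with $\sigma\wt N\subseteq\wt L$. After adding to $N$ a sufficiently small lattice on $(FN)^{\perp}$, we may assume that $FN=V$. If $\det\sigma=-1$, replace $N$ by $\tau N$ and $\sigma$ by $\sigma\tau$ for a reflection $\tau$ of $V$. Thus $\sigma\in O^{+}(\wt V)$. Let $s\in E^{\times}$ represent $\theta(\sigma)$, and put $a=N_{E/F}(s)$.

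Let $\fp$ be a finite prime of $F$. The degrees $[E_{\fP}:F_{\fp}]$ for $\fP\mid\fp$ add up to $[E:F]$, so one of them is odd. By Theorem \ref{thm:local}, there is $\phi_{\fp}\in O(V_{\fp})$ with $\phi_{\fp}N_{\fp}\subseteq L_{\fp}$. The reflection in a vector of $L_{\fp}$ with $|Q|$ maximal preserves $L_{\fp}$, so we may take $\phi_{\fp}$ to be a rotation. For every $\fP\mid\fp$, the rotation $\sigma\phi_{\fp}^{-1}$ carries $\phi_{\fp}\wt N_{\fP}$ into $\wt L_{\fP}$. By Theorem \ref{thm:norm}, the group $\theta(L_{\fp}/\phi_{\fp}N_{\fp})$ contains the square class
\[
\prod_{\fP\mid\fp}N_{E_{\fP}/F_{\fp}}\big(s\,\theta(\phi_{\fp})\big)=a\,\theta(\phi_{\fp})^{[E:F]}=a\,\theta(\phi_{\fp}).
\]
Composing $\phi_{\fp}$ with a rotation in $X(L_{\fp}/\phi_{\fp}N_{\fp})$ of this spinor norm, we obtain $\psi_{\fp}\in O^{+}(V_{\fp})$ such that
\[
\psi_{\fp}N_{\fp}\subseteq L_{\fp}\qquad\text{and}\qquad\theta(\psi_{\fp})=aF_{\fp}^{\times2}.
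\]

If $V$ is definite at a real prime of $F$, then $s$ is positive at all real primes of $E$ above it, and so $a$ is positive there. By (O1), there is $\psi\in O^{+}(V)$ with $\theta(\psi)=aF^{\times2}$. Let $S$ be the finite set of finite primes with $\psi N_{\fp}\ne L_{\fp}$. For $\fp\in S$, the element $\psi_{\fp}\psi^{-1}$ of $O'(V_{\fp})$ carries $\psi N_{\fp}$ into $L_{\fp}$, and this is an open condition. By (O2), there is $\phi\in O'(V)$ with $\phi\psi N_{\fp}\subseteq L_{\fp}$ for all finite $\fp$. Hence $\phi\psi N\subseteq L$, which proves (ii).

In (i), the lattices $L$ and $N$ have the same rank, and by (ii) we may assume $N\subseteq L$. Their volumes generate the same fractional ideal of $E$, so they are equal. Therefore $N=L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beli01} C. N. Beli, Ph.D. thesis, Ohio State University, 2001.

\bibitem{Beli03} C. N. Beli, \emph{Integral spinor norm groups over dyadic local fields}, J. Number Theory \textbf{102} (2003), 125--182.

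\bibitem{Beli06} C. N. Beli, \emph{Representations of integral quadratic forms over dyadic local fields}, Electron. Res. Announc. Amer. Math. Soc. \textbf{12} (2006), 100--112.

\bibitem{Beli10} C. N. Beli, \emph{A new approach to classification of integral quadratic forms over dyadic local fields}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1599--1617.

\bibitem{Beli19} C. N. Beli, \emph{Representations of quadratic lattices over dyadic local fields}, preprint, 2019.

\bibitem{Beli26} C. N. Beli, \emph{Relative integral spinor norm groups over dyadic local fields}, arXiv:2603.01671.

\bibitem{DKKY} N. Daans, V. Kala, J. Kr\'asensk\'y and P. Yatsyna, \emph{Failures of integral Springer's theorem}, arXiv:2404.12844.

\bibitem{EH1} A. G. Earnest and J. S. Hsia, \emph{Spinor genera under field extensions, I}, Acta Arith. \textbf{32} (1977), 115--128.

\bibitem{EH2} A. G. Earnest and J. S. Hsia, \emph{Spinor genera under field extensions, II: $2$ unramified in the bottom field}, Amer. J. Math. \textbf{100} (1978), 523--538.

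\bibitem{GI} O. Goldman and N. Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem{He} Z. He, \emph{Arithmetic Springer theorem and $n$-universality under field extensions}, arXiv:2312.09560.

\bibitem{HSX} J. S. Hsia, Y. Y. Shao and F. Xu, \emph{Representations of indefinite quadratic forms}, J. Reine Angew. Math. \textbf{494} (1998), 129--140.

\bibitem{HLX} Y. Hu, J. Liu and F. Xu, \emph{Integral Springer theorem for quadratic lattices under base change of odd degree}, arXiv:2410.10311.

\bibitem{MP} J. McCammond and G. Paolini, \emph{Factoring isometries of quadratic spaces into reflections}, arXiv:2103.02507.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, Berlin, 1963.

\bibitem{Spr} T. A. Springer, \emph{Sur les formes quadratiques d'indice z\'ero}, C. R. Acad. Sci. Paris \textbf{234} (1952), 1517--1519.

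\bibitem{Wall} G. E. Wall, \emph{The structure of a unitary factor group}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{1} (1959).

\bibitem{Weil} A. Weil, \emph{Basic number theory}, Springer, New York, 1967.

\bibitem{Xu} F. Xu, \emph{Arithmetic Springer theorem on quadratic forms under field extensions of odd degree}, in: Integral quadratic forms and lattices (Seoul, 1998), Contemp. Math. \textbf{249}, Amer. Math. Soc., 1999, 175--197.

\bibitem{Zas} H. Zassenhaus, \emph{On the spinor norm}, Arch. Math. \textbf{13} (1962), 434--451.

\end{thebibliography}

\end{document}
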